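\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
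\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Exceptional collections on moduli of parabolic bundles\\ on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth projective moduli space of stable parabolic bundles on $\PP^1$ has a full exceptional collection in two situations. In the first, the rank is at most three and the flags are arbitrary. In the second, the rank is arbitrary, and the flags outside a configuration of Dynkin type consist of a single line or a single hyperplane. There is no restriction on the degree, the number of marked points or the chamber of weights. The remaining flag types are not settled here.
\end{abstract}

\maketitle

Let $M$ be a moduli space of parabolic bundles on the complex projective line, formed with weights for which all semistable bundles are stable. It is a smooth projective variety, and one would like to know whether its bounded derived category has a full exceptional collection,
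\begin{equation}\label{eqn:question}
D^b(M)=\langle E_1,\ldots,E_N\rangle .
\end{equation}
The birational geometry of $M$ is well studied. Its dependence on the weights was described by Boden and Hu \cite{BH} and by Thaddeus \cite{Th}, and Moon and Yoo \cite{MoY} identified this variation with Mori's program.

Earlier work on \eqref{eqn:question} has concentrated on rank two. There the moduli spaces are connected to projective spaces by explicit blow-ups and flips \cite{Ba}. For small weights they are GIT quotients of $(\PP^1)^n$, which have full exceptional collections by work of Ballard, Favero and Katzarkov \cite{BFK}. The same argument applies to the flips at larger weights. Castravet and Tevelev \cite{CT} constructed collections on the symmetric quotients that are invariant under permutations of the points, and Fonarev \cite{Fo} considered the weights $(0,\frac12)$. In higher rank a strictly semistable bundle can have repeated stable factors. Its automorphism group is then non-abelian, and the wall crossing is no longer a standard flip.

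Our main result, Theorem \ref{thm:main}, establishes \eqref{eqn:question} for all moduli spaces of rank three and for a family of moduli spaces in every rank. Call a flag \emph{thin} if it consists of one line or one hyperplane, and let $l_i$ be the number of nonzero graded pieces of the flag at the $i$-th point. We show that $M$ has a full exceptional collection if the rank is at most three, or if
\begin{equation}\label{eqn:dynkin}
\sum_{i\text{ not thin}}\Big(1-\frac1{l_i}\Big)<2 .
\end{equation}
This allows any number of thin flags together with two arbitrary flags. It also allows three further flags with $(l_1,l_2,l_3)=(2,2,l)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The weights need not be small, so the underlying bundle need not be trivial and $M$ need not be a quotient of a product of flag varieties.

We move the weights in a straight line in the direction of the canonical class. This is the attractor flow of Donaldson--Thomas theory \cite{KS}, and the use of such a minimal model program to build exceptional collections goes back to Kawamata \cite{Kaw}; see also \cite{BFK}. Under our hypotheses the line meets only two kinds of wall (Theorem \ref{thm:wall}). At a wall of the first kind there are two stable factors, and the window theorem of \cite{HL1,BFK} applies. At a wall of the second kind a single exceptional bundle occurs with arbitrary multiplicity. We use mutation through this bundle to write the two sides as dual Quot schemes over one smooth projective variety, which is itself a moduli space of parabolic bundles. The Quot formula, conjectured by Jiang \cite{Ji} and proved by Toda \cite{To}, then compares their derived categories. This construction is a parabolic version of Markman's Brill--Noether duality \cite{Ma}. Decompositions of the same shape were found by Koseki and Toda \cite{KT} for wall crossings on blown-up surfaces.

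\begin{rem}
This is a partial answer to \eqref{eqn:question}. In rank at least four we do not treat flags that violate \eqref{eqn:dynkin}. For those the flow can reach a wall with a repeated factor that has moduli, or with two different repeated factors. We have no decomposition into exceptional objects at such a wall.
\end{rem}

\tableofcontents

\section{Definitions}

We work over $\mathbb{C}$. This section fixes notation and recalls standard facts about stability.

\begin{notn}
Fix distinct points $p_1,\ldots,p_n\in\PP^1$ and integers $l_i\geq1$. A \emph{bundle} will mean a vector bundle $E$ on $\PP^1$ with flags
\[
E|_{p_i}=E_{i,1}\supset E_{i,2}\supset\cdots\supset E_{i,l_i+1}=0 .
\]
Morphisms preserve the flags, and subbundles carry the induced flags. We write $r(E)$ and $d(E)$ for the rank and degree. The \emph{multiplicities} are $m_{ij}(E)=\dim E_{i,j}/E_{i,j+1}$, and we allow them to vanish. In \eqref{eqn:dynkin} only the nonzero ones are counted.
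\end{notn}

Bundles in this sense are the vector bundles on a weighted projective line $\XX$, and $\Coh(\XX)$ has homological dimension one \cite{GL,Le}. A class in the lattice $K=K_0(\XX)$ is determined by its rank, degree and multiplicities. The Euler form is
\begin{equation}\label{eqn:euler}
\chi(x,y)=r(x)r(y)+r(x)d(y)-r(y)d(x)-\sum_i\sum_{j>j'}m_{ij}(x)m_{ij'}(y).
\end{equation}
A class $x$ is \emph{subordinate} to $v$ if $0<r(x)\leq r(v)$ and $0\leq m_{ij}(x)\leq m_{ij}(v)$ for all $i,j$.

Any homomorphism $\theta:K\to\mathbb{R}$ has the form $\theta=c\,d+c'r+\sum\alpha_{ij}m_{ij}$. Its \emph{gaps} at $p_i$ are
\[
g_{ij}=\alpha_{i,j+1}-\alpha_{ij}\quad(j<l_i),\qquad g_{i,l_i}=c-\alpha_{i,l_i}+\alpha_{i,1}.
\]
They are the values of $\theta$ on the simple torsion sheaves over $p_i$, and their sum is $c$. Tensoring with a suitable line bundle on $\XX$ permutes the gaps and the multiplicities at $p_i$ cyclically. We call $\theta$ \emph{positive} if $c$ and all gaps are positive.

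\begin{defn}
A bundle $E$ is \emph{$\theta$-semistable} if $\theta(E)=0$ and $\theta(E')\leq0$ for all subbundles $E'$. It is \emph{$\theta$-stable} if it is nonzero and the inequality is strict for $E'\neq0,E$.
\end{defn}

For positive $\theta$ this is parabolic stability with weights $\alpha_{ij}/c$. The $\theta$-semistable bundles then form an abelian subcategory of $\Coh(\XX)$ of finite length. It is closed under extensions, and its simple objects are the stable bundles.

\begin{lem}\label{lem:nearby}
Fix $v$ of positive rank, and let $\theta$ have $c>0$. There is a neighborhood of $\theta$ on which every class $x$ subordinate to $v$ with $\theta(x)\neq0$ keeps its sign. Only finitely many subordinate classes have $\theta(x)=0$.
\end{lem}

\begin{proof}
There are finitely many choices for the rank and the multiplicities of $x$. For each choice, $\theta'(x)$ is a strictly increasing affine function of $d(x)$ whenever $\theta'$ is near $\theta$.
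\end{proof}

In particular, for bundles of a fixed class $v$ we may replace a positive $\theta$ by a rational one with the same stable and semistable objects. The usual construction \cite{MS,MY} therefore applies. The stack of semistable bundles of class $v$, rigidified along the scalars, is a quotient $R/G$. Here $G$ is reductive, and $R$ is smooth, irreducible and quasi-projective with a projective good quotient.

We use the notation $M_\theta(v)$ only when $\theta$ is positive, $\theta(v)=0$, and all $\theta$-semistable bundles of class $v$ are stable. This moduli space is empty or a smooth projective variety of dimension $1-\chi(v,v)$. Suppose that some multiplicity $m_{ij}(v)$ equals one. We can then rigidify by trivializing the line $E_{i,j}/E_{i,j+1}$, so $M_\theta(v)$ carries a universal bundle.

\begin{defn}
A class $v$ of positive rank with nonnegative multiplicities is \emph{admissible} if $r(v)\leq3$ or if its flags satisfy \eqref{eqn:dynkin}.
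\end{defn}

Admissibility is preserved by forgetting a step of a flag. It also passes to subordinate classes, because a flag that is thin for $v$ is thin or trivial for every class subordinate to $v$.

\begin{lem}\label{lem:thin}
Let $x$ be subordinate to $v$, with $\chi(x,x)\leq0$.
\begin{enumerate}
\item We have $r(x)\geq2$, and some flag of $x$ is nontrivial. If $r(x)\leq3$, some multiplicity of $x$ equals one.
\item If $v$ satisfies \eqref{eqn:dynkin}, then $m_{ij}(x)=m_{ij}(v)=1$ for some $j$ and some point $p_i$ at which $v$ is thin.
\end{enumerate}
\end{lem}

\begin{proof}
Let $l_i(x)$ be the number of nonzero multiplicities of $x$ at $p_i$. By \eqref{eqn:euler} and the Cauchy--Schwarz inequality,
\[
2\chi(x,x)=2r(x)^2-\sum_i\Big(r(x)^2-\sum_jm_{ij}(x)^2\Big)\geq r(x)^2\Big(2-\sum_i\Big(1-\frac1{l_i(x)}\Big)\Big).
\]
Thus $\sum_i(1-1/l_i(x))\geq2$, which gives (1). In (2) the points where $v$ is not thin contribute less than $2$ to this sum. So $x$ has a nontrivial flag at a point where $v$ is thin.
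\end{proof}

\section{A decomposition theorem for a single wall}

Fix an admissible class $v$ and a multiplicity $m=m_{ij}$ with $m(v)=1$. Put
\[
\kappa(x)=\chi(v,x)-\chi(x,v).
\]
Let $\theta_0$ be positive with $\theta_0(v)=0$, and assume that
\begin{equation}\label{eqn:generic}
\ker\theta_0\cap\ker\kappa=\ZZ v .
\end{equation}
For small $\epsilon>0$ set $\theta_\pm=\theta_0\pm\epsilon\kappa$. Let $\cA$ be the category of $\theta_0$-semistable bundles. By Lemma \ref{lem:nearby} and \eqref{eqn:generic}, a bundle of class $v$ is $\theta_\pm$-semistable if and only if it lies in $\cA$ and $\pm\kappa<0$ on all of its proper nonzero subobjects in $\cA$. It is then $\theta_\pm$-stable. We write $M_\pm=M_{\theta_\pm}(v)$. The goal of this section is the following.

\begin{thm}\label{thm:wall}
The category $D^b(M_+)$ has a finite semiorthogonal decomposition in which each factor is equivalent to $D^b(M_-)$, to $D^b(M')$, or to $D^b(M'\times M'')$. Here $M'$ and $M''$ denote moduli spaces $M_{\theta'}(v')$ with $v'$ admissible and $r(v')<r(v)$.
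\end{thm}

We first determine the possible stable factors.

\begin{lem}\label{lem:dichotomy}
Suppose that $\cA$ contains an object of class $v$ that is not stable. Then one of the following holds.
\begin{enumerate}
\item There is a decomposition $v=x+y$ with $m(x)=0$ such that every such object has exactly two stable factors, of classes $x$ and $y$. Both classes have a multiplicity equal to one.
\item There is a stable exceptional bundle $e\in\cA$ such that the objects of $\cA$ with $m=0$ are exactly the direct sums of copies of $e$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $m$ is additive and nonnegative on $\cA$. Hence an object of class $v$ has one stable factor with $m=1$, and all its other factors have $m=0$. By \eqref{eqn:generic} the lattice $\ker\theta_0$ has rank at most two. It follows that $\ker\theta_0\cap\ker m=\ZZ x$ for a class $x$ of positive rank.

Suppose that $\chi(x,x)>0$. If $e,e'\in\cA$ are stable with $m=0$, then $\chi(e,e')>0$, so $\Hom(e,e')\neq0$ and $e\simeq e'$. Moreover $\chi(e,e)=1-\dim\Ext^1(e,e)$ is positive, so $e$ is exceptional. This gives (2).

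Suppose that $\chi(x,x)\leq0$, and let $kx$ be the class of a stable factor of an object of class $v$. If $v$ satisfies \eqref{eqn:dynkin}, Lemma \ref{lem:thin} provides a multiplicity $m'$ with $m'(kx)=m'(v)=1$. Then $k=1$, and there is no second factor with $m=0$. If $r(v)\leq3$, the same lemma shows that $kx$ has rank two and has a multiplicity equal to one. Again $k=1$, and the rank leaves no room for a second factor with $m=0$. This gives (1).
\end{proof}

\subsection{The case of two stable factors}

We use the window theorem in the following form \cite[Theorem 3.5.2]{BFK}; see also \cite[Theorem 2.10 and Section 4]{HL1}. Let a reductive group $G$ act linearly on a smooth quasi-projective variety $R$ with a good quotient. Let $\cS_1,\cS_2\subset R/G$ be closed Kempf--Ness strata with mutually inverse one-parameter subgroups and a common center $\cZ$. Let $\eta_i$ be the absolute value of the weight of the determinant of the normal bundle of $\cS_i$ along $\cZ$. If $\eta_1\geq\eta_2$, then $D^b(R/G\setminus\cS_1)$ has a semiorthogonal decomposition into $D^b(R/G\setminus\cS_2)$ and $\eta_1-\eta_2$ weight subcategories $D^b(\cZ)_w$.

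To recognize the strata we use their intrinsic description \cite{HL2}. They are the connected components of the stack of filtered points $\operatorname{Map}(\mathbb{A}^1/\Gm,R/G)$ whose projection to $R/G$ is a closed immersion.

\begin{prop}\label{prop:two}
In case (1) of Lemma \ref{lem:dichotomy}, the category $D^b(M_+)$ has a semiorthogonal decomposition into $D^b(M_-)$ and $|\kappa(x)|$ copies of $D^b(M_{\theta_0}(x)\times M_{\theta_0}(y))$.
\end{prop}

\begin{proof}
All objects of $\cA$ of class $x$ or $y$ are stable, since otherwise a direct sum would give an object of class $v$ with at least three factors. Thus $M_{\theta_0}(x)$ and $M_{\theta_0}(y)$ are defined, and they carry universal bundles. As $x\neq y$, there are no nonzero maps in either direction between objects $X,Y\in\cA$ of these classes. By \eqref{eqn:generic} we have $\kappa(x)=-\kappa(y)\neq0$. The rest of the proof is symmetric in $x$ and $y$, so we may assume $\kappa(x)>0$.

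Let $\cM=R/G$ be the rigidified stack of objects of $\cA$ of class $v$. Let $\cS_x$ be the rigidified stack of exact sequences
\[
0\to X\to E\to Y\to0
\]
in $\cA$ with $[X]=x$ and $[Y]=y$. It is a connected component of the stack of filtered points of $\cM$. Any subsheaf of $E\in\cA$ on which $\theta_0$ vanishes is a subobject in $\cA$. So $\cS_x\to\cM$ is a relative Quot scheme, and it is proper. Since $\Hom(X',Y)=0$ for all $X'\in\cA$ of class $x$, it is injective and unramified. It is therefore a closed immersion. Its normal space at the displayed sequence is $\Ext^1(X,Y)$. Define $\cS_y$ in the same way, with normal space $\Ext^1(Y,X)$.

The two strata have inverse one-parameter subgroups. Because of the universal bundles, their common center is
\[
M_{\theta_0}(x)\times M_{\theta_0}(y)\times B\Gm ,
\]
and $\Gm$ acts on the two normal spaces with weights $\pm1$. Thus the difference of the weights is $-\chi(x,y)+\chi(y,x)=\kappa(x)$. Finally $M_+=\cM\setminus\cS_x$ and $M_-=\cM\setminus\cS_y$, so the window theorem gives the claim.
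\end{proof}

\subsection{The case of an exceptional factor}

Write $\Quot_s(\cG)$ for the scheme of locally free quotients of rank $s$ of a coherent sheaf $\cG$. We use the Quot formula \cite[Theorem 1.1]{To} in the following form. Let $B$ be a smooth quasi-projective variety, let $\cG$ be a coherent sheaf on $B$ of rank $\delta$ and homological dimension at most one, and let $\cH=\mathcal{E}xt^1(\cG,\cO_B)$. Assume that for all $s$ the schemes $\Quot_s(\cG)$ and $\Quot_s(\cH)$ are empty or have the expected dimensions
\begin{equation}\label{eqn:expected}
\dim B+s\delta-s^2\qquad\text{and}\qquad\dim B-s\delta-s^2 .
\end{equation}
Their natural derived structures are then classical, and $D^b(\Quot_s(\cG))$ has a semiorthogonal decomposition into $\binom{\delta}{i}$ copies of $D^b(\Quot_{s-i}(\cH))$ for each $0\leq i\leq\min(s,\delta)$.

Assume now that we are in case (2) of Lemma \ref{lem:dichotomy}. For $k\in\ZZ$ put $v_k=v+k[e]$. Let $P_k$ parametrize the objects $E\in\cA$ of class $v_k$ with $\Hom(e,E)=0$, and let $Q_k$ parametrize those with $\Hom(E,e)=0$.

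We have $m(v_k)=1$. So for a subobject of such an $E$, either the subobject or the quotient is a sum of copies of $e$. Hence $P_k$ and $Q_k$ are the spaces $M_\theta(v_k)$ for $\theta$ near $\theta_0$, with $\theta(e)>0$ and $\theta(e)<0$ respectively. In particular they are smooth and projective, possibly empty. We rigidify all families by trivializing the line defined by $m$. Since $m(e)=0$, the constructions below carry this trivialization along.

Set
\[
a=-\chi(e,v),\qquad b=-\chi(v,e),\qquad\delta=a-b=\kappa(e).
\]
By \eqref{eqn:generic}, $\delta\neq0$. When they are nonempty, $P_k$ and $Q_k$ have dimension
\begin{equation}\label{eqn:dimension}
1-\chi(v,v)+k(a+b-k).
\end{equation}
The objects of $P_a$ satisfy $\RHom(e,E)=0$, and those of $Q_b$ satisfy $\RHom(E,e)=0$.

Let $\cE$ be the universal bundle over $B=P_a$, and let $\pi:\XX\times B\to B$ be the projection. Choose a complex of vector bundles $\phi:K^0\to K^1$ representing $R\pi_*\mathcal{H}om(\cE,e)$. Put $\cG=\coker\phi^\vee$ and $\cH=\coker\phi$.

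\begin{lem}\label{lem:quot}
For all $s\geq0$ there are isomorphisms $P_{a-s}\simeq\Quot_s(\cG)$ and $Q_{b-s}\simeq\Quot_s(\cH)$.
\end{lem}

\begin{proof}
Since $e$ is simple in $\cA$, a map $E\to e\otimes W$ in $\cA$ is surjective if and only if $W^\vee\to\Hom(E,e)$ is injective. Hence a $T$-point of $\Quot_s(\cG)$ consists of a map $T\to B$ and a surjection $\cE_T\to e\boxtimes\cW$, with $\cW$ locally free of rank $s$. The kernel is a family of objects of $P_{a-s}$.

Conversely, let $F$ be a family of objects of $P_{a-s}$ over $T$. Then $\cW=R^1\pi_*\mathcal{H}om(e,F)$ is locally free of rank $s$, and $\pi_*\mathcal{H}om(e,F)=0$. Form the universal extension
\[
0\to F\to\overline F\to e\boxtimes\cW\to0 .
\]
Its fibers lie in $\cA$ and are right orthogonal to $e$, so it is a family in $P_a$. These constructions are mutually inverse. Indeed, an extension of $e\boxtimes\cW'$ by $F$ is right orthogonal to $e$ exactly when the connecting map $\cW'\to\cW$ is an isomorphism. This proves the first claim.

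Next, let $\widehat E$ be the right mutation of $E\in P_a$, defined by the triangle
\[
\widehat E\to E\to\RHom(E,e)^\vee\otimes e .
\]
The map $E\to\Hom(E,e)^\vee\otimes e$ is surjective. So $\widehat E$ is an extension of its kernel by $\Ext^1(E,e)^\vee\otimes e$, and it lies in $\cA$. It is left orthogonal to $e$ and has class $v_b$. Dually, left mutation takes objects of $Q_b$ to objects of $P_a$. The two mutations are mutually inverse and commute with base change. They therefore define an isomorphism $B\simeq Q_b$.

The same triangle shows that the universal bundle $\widehat\cE$ on $Q_b$ satisfies
\[
R\pi_*\mathcal{H}om(e,\widehat\cE)\simeq\big(R\pi_*\mathcal{H}om(\cE,e)\big)^\vee[-1].
\]
The right side is represented by $\phi^\vee$. Thus $\Quot_s(\cH)$ parametrizes fiberwise injective maps $e\boxtimes\cW^\vee\to\widehat\cE_T$ with $\cW$ of rank $s$. Taking cokernels identifies this scheme with $Q_{b-s}$, by the first two paragraphs with the arrows reversed.
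\end{proof}

\begin{prop}\label{prop:exceptional}
If $\delta>0$, then $M_+=P_0$ and $M_-=Q_0$, and $D^b(P_0)$ has a semiorthogonal decomposition into $\binom{\delta}{j}$ copies of $D^b(Q_{-j})$ for each $0\leq j\leq\delta$. If $\delta<0$, the same holds with $P$ and $Q$ exchanged and $\delta$ replaced by $-\delta$.
\end{prop}

\begin{proof}
Let $\delta>0$. Then $\theta_+(e)>0>\theta_-(e)$, which identifies $M_\pm$. Euler characteristics show that $P_k$ is empty for $k>a$ and that $Q_k$ is empty for $k>b$. If $a<0$ or $B$ is empty, all the spaces in the statement are therefore empty, and we exclude these cases.

By \eqref{eqn:dimension}, the nonempty spaces among $P_{a-s}$ and $Q_{b-s}$ have the dimensions \eqref{eqn:expected}. In particular $\Quot_1(\cH)=Q_{b-1}$ does not dominate $B$, so $\phi$ is generically surjective. Thus $\phi^\vee$ is injective, $\cG$ has rank $\delta$ and homological dimension at most one, and $\cH=\mathcal{E}xt^1(\cG,\cO_B)$.

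We can now apply the Quot formula with $s=a$. It decomposes $D^b(P_0)$ into $\binom{\delta}{i}$ copies of $D^b(Q_{i-\delta})$ for $0\leq i\leq\min(a,\delta)$. The spaces with $i>a$ are empty, so setting $j=\delta-i$ gives the claim. For $\delta<0$, exchange the roles of $\cG$ and $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wall}]
If all objects of $\cA$ of class $v$ are stable, then $M_+=M_-$. Otherwise Lemma \ref{lem:dichotomy} lets us apply Proposition \ref{prop:two} or Proposition \ref{prop:exceptional}. Apart from $M_-$, the nonempty moduli spaces that occur have classes $x$, $y$ or $v-j[e]$ with $j>0$. These are subordinate to $v$, hence admissible, and they have smaller rank.
\end{proof}

\section{The existence of full exceptional collections}

We now follow the flow until a gap closes. By convention, the empty variety has a full exceptional collection.

\begin{thm}\label{thm:main}
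Let $v$ be a class of rank at most three, or a class of any rank whose flags satisfy \eqref{eqn:dynkin}. Let $\theta$ be positive with $\theta(v)=0$, and assume that every $\theta$-semistable bundle of class $v$ is stable. Then $D^b(M_\theta(v))$ has a full exceptional collection.
\end{thm}

\begin{ex}
Take rank $r$, degree $d$, and a line in the fiber at each of $n$ points. If a subbundle $F$ contains $s$ of the lines, then
\[
\kappa(F)=r\,(2d(F)+s)-(2d+n)\,r(F).
\]
When $\gcd(r,2d+n)=1$ this cannot vanish for $0<r(F)<r$. The theorem then applies to the anticanonical weights $\theta=\kappa$, for which a nonempty moduli space has dimension $(r-1)(n-r-1)$. For $r=2$ and $n=2g+1$ it is the variety of $(g-2)$-planes on a smooth intersection of two quadrics in $\PP^{2g}$ \cite{Ca}.
\end{ex}

We begin with some reductions. If $\chi(v,v)>0$, then $M_\theta(v)$ is empty or a point. We may therefore assume $\chi(v,v)\leq0$. By Lemma \ref{lem:thin}, $v$ then has a multiplicity equal to one, so it is primitive. Deleting repeated steps of flags, and points with trivial flags, does not change the moduli space. So we may assume that all $m_{ij}(v)>0$ and all $l_i\geq2$. By Lemma \ref{lem:nearby}, a small perturbation of $\theta$ among functions vanishing on $v$ does not change the moduli space either. So we may assume $\ker\theta=\ZZ v$.

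Put $\theta_t=\theta-t\kappa$. Each $\theta_t$ satisfies \eqref{eqn:generic}, since $\ker\theta_t\cap\ker\kappa\subset\ker\theta$. In particular $\ker\theta_t$ has rank at most two.

\begin{lem}\label{lem:flow}
There is a $t^*>0$ such that $\theta_t$ is positive for $0\leq t<t^*$, while $\theta_{t^*}$ has $c>0$ and exactly one vanishing gap. For all but finitely many $t\in[0,t^*)$ the space $M_{\theta_t}(v)$ is defined, and it is constant between consecutive excluded values.
\end{lem}

\begin{proof}
By \eqref{eqn:euler},
\[
\kappa(x)=2r(v)d(x)-2d(v)r(x)+\sum_{i,j}m_{ij}(x)\Big(\sum_{j'<j}m_{ij'}(v)-\sum_{j'>j}m_{ij'}(v)\Big).
\]
So the gaps of $\kappa$ are $m_{ij}(v)+m_{i,j+1}(v)>0$, with $j$ read modulo $l_i$. Let $t^*$ be the first time at which a gap of $\theta_t$ vanishes. The classes of two distinct simple torsion sheaves over the marked points are linearly independent, and they remain so together with $v$. Hence only one gap vanishes at $t^*$. Since $l_i\geq2$, the sum $c$ of the gaps at a marked point is still positive. The last assertion follows from Lemma \ref{lem:nearby} and the compactness of $[0,t^*]$, because $\theta$ vanishes on no subordinate class of smaller rank.
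\end{proof}

After a cyclic shift we may assume that the vanishing gap is $g_{ij}$ with $j<l_i$. Let $v'$ be the class obtained from $v$ by forgetting the subspace $E_{i,j+1}$. Then $\theta_{t^*}$ descends to a positive function $\theta'$ for the shorter flags. Its kernel is $\QQ v'$ intersected with the lattice of classes. Write $M^*$ for $M_{\theta_t}(v)$ with $t$ slightly smaller than $t^*$.

\begin{lem}\label{lem:end}
If $M^*$ is nonempty, it is either a Grassmannian or the Grassmann bundle of a vector bundle on $M_{\theta'}(v')$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:nearby}, forgetting $E_{i,j+1}$ takes the objects of $M^*$ to $\theta'$-semistable bundles. The stable factors of these have classes proportional to $v'$.

Suppose that $v'$ has a multiplicity equal to one. Then it is primitive, so $M_{\theta'}(v')$ is defined, and it carries a universal bundle. The choices of the missing subspace form a Grassmann bundle over it. Stability is an open condition, so $M^*$ is open in this bundle. Being projective and nonempty, it is the whole bundle.

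Suppose that $v'$ has no multiplicity equal to one. Then $\chi(v',v')>0$ by Lemma \ref{lem:thin}. As in the proof of Lemma \ref{lem:dichotomy}, the only $\theta'$-semistable bundle of class $v'$ is then $e\otimes W$, with $e$ exceptional and $W$ a vector space.

The flag of $v$ at $p_i$ must be thin. If $v$ satisfies \eqref{eqn:dynkin}, this is because $v$ has a thin flag by Lemma \ref{lem:thin} and $v'$ has none. If $r(v)\leq3$, it is because all flags of $v'$ are trivial. An object of $M^*$ is thus given by a line in $e|_{p_i}\otimes W$ or in its dual, up to $\GL(W)$. A tensor spanning this line has rank $\dim W$, since otherwise the bundle would be decomposable. The tensors of this rank, modulo $\GL(W)$, form the Grassmannian of subspaces of dimension $\dim W$ in $e|_{p_i}$ or in its dual. Once more $M^*$ is open in this Grassmannian and projective, so the two coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
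We use induction on the rank and, for fixed rank, on the total number of distinct proper nonzero subspaces in the flags. Make the reductions above. They already dispose of rank one, where $\chi(v,v)=1$.

The class $v'$ is admissible and has fewer subspaces than $v$. The derived category of a Grassmann bundle has a semiorthogonal decomposition into copies of that of its base \cite{Kap,Or}. So Lemma \ref{lem:end} and the inductive hypothesis give a full exceptional collection on $M^*$.

Now let $t$ decrease from $t^*$ to $0$. At each of the finitely many values excluded in Lemma \ref{lem:flow} we pass from a space $M_-$ to a space $M_+$ as in Theorem \ref{thm:wall}. The moduli spaces of smaller rank in that theorem have full exceptional collections by induction, and so do their products. Thus a full exceptional collection on $M_-$ yields one on $M_+$. At $t=0$ we obtain one on $M_\theta(v)$.
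\end{proof}

\end{document}
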